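# Optimal stratified sampling: sharp $\mathcal L_2$ asymptotics and the gain over jittered sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiderlen and Pausinger proved that jittered sampling does not minimise the expected $\mathcal L_2$-discrepancy among equivolume partitions of $[0,1]^d$. We determine the asymptotics of the infimum over all such partitions in terms of a tiling constant. Its ratio to jittered sampling converges, as $N\to\infty$, to a number $R_d<0.8702$, and $R_d\to 3e^{-3/2}$ as $d\to\infty$. For every $1\le p\le\infty$, we show that jittered sampling has the optimal order of $\mathcal L_p$-discrepancy but not the optimal constant. For the star discrepancy we find its exact constant, and show that the best partitions beat it by a factor of exact order $d$.

## 1. Introduction

Throughout, $d\ge2$ and $m=N^{1/d}$, which need not be an integer. Boxes are axis-parallel, and partitions are measurable and understood up to null sets. Unless stated otherwise, $d$ is fixed and $N\to\infty$.

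Let $\Omega=(\Omega_1,\dots,\Omega_N)$ be a partition of $[0,1]^d$ into cells of volume $1/N$. Let the points $X_i$ be independent and uniform in $\Omega_i$. Put
$$Z(A)=\#\{i:X_i\in A\}-N|A|,\qquad Z(x)=Z([0,x]),\qquad V(x)=\operatorname{Var}Z(x).$$
The $\mathcal L_p$-discrepancy is $\mathcal L_p=\|Z\|_p/N$, and $\mathcal L_\infty$ is the star discrepancy. Jittered sampling, written "jit", uses the partition into $m^d$ congruent cubes, with $m\in\mathbb N$. We write $\inf_{\rm all}$, $\inf_{\rm conv}$ and $\inf_{\rm box}$ for infima over equivolume partitions into $N$ arbitrary cells, convex cells and boxes.

### 1.1 Previous results

Kirk and Pausinger [2] proved that
$$\mathbb E\mathcal L_2^2({\rm jit})=m^{-2d}\Big[\big(\tfrac m2\big)^d-\big(\tfrac m2-\tfrac16\big)^d\Big]\sim \frac{d}{3\cdot2^{d}}\,N^{-1-1/d}.$$
Kiderlen and Pausinger [1] lowered this by $\frac25 3^{-d}N^{-3}$ by changing two cells. For $d=2$ they repeated the change and gained a term of order $N^{-3/2}$. Summing their formula gives the asymptotic ratio $89/90$. Xian and Xu [3] studied families of two-cell modifications, again with gains $O(N^{-3})$. The problem of finding the optimal partition is posed in [4].

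For the star discrepancy, Doerr [6], improving on [5], proved that $N\,\mathbb E\mathcal L_\infty({\rm jit})$ has order $d\,m^{(d-1)/2}\sqrt{1+\log(m/d)}$ for $m\ge d$. The preprints [7] announce partitions with smaller expected star discrepancy than jittered sampling. I know of no earlier gain by a constant factor when $d\ge3$ or $p\ne2$.

The paper [1] ends with four questions. Can jittered sampling be beaten for $p\neq2$? For the star discrepancy? For Hickernell's discrepancy? Is its order of magnitude optimal? We answer all four for large $N$.

### 1.2 New results

Define
$$J(A)=\int_A\int_A\|y-z\|_1\,dy\,dz,\qquad D(A)=J(A)/|A|^2 .$$
Thus $D(A)$ is the mean $\ell_1$-distance in $A$. A *pattern* is a partition of some box into finitely many sets $A_1,\dots,A_n$ of volume $1$. Put
$$\gamma_d=\inf_{\text{patterns}}\ \frac1n\sum_{i=1}^n D(A_i).$$
Let $\gamma_d^{\rm c}$ be the same infimum over patterns with convex cells. For a box $A$, the number $D(A)$ is one third of the sum of its $d$ side lengths. So the infimum over patterns of boxes is $d/3$, and $\gamma_d\le\gamma_d^{\rm c}\le d/3$.

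Call a finite Borel measure $\mu$ on $[0,1]^d$ *admissible* if $H(y)=\mu([y,\mathbf 1])$ is $C^1$ on the closed cube and each $w_j=-\partial_jH$ is positive in the open cube. Put
$$\mathcal L_\mu^2=N^{-2}\int Z(x)^2\,d\mu(x),\qquad W_\mu=\int_{[0,1]^d}(w_1\cdots w_d)^{1/d}\,dy .$$
Lebesgue measure gives $\mathcal L_2$, with $H=\prod_j(1-y_j)$. The measure $(dx+\delta_1)^{\otimes d}$ gives Hickernell's $\mathcal L_2$-discrepancy, with $H=\prod_j(2-y_j)$.

**Theorem 1.** For every admissible $\mu$,
$$\lim_{N\to\infty}N^{1+1/d}\inf_{\rm all}\mathbb E\mathcal L_\mu^2=\frac{\gamma_d}2W_\mu,\qquad
\lim_{N\to\infty}N^{1+1/d}\inf_{\rm box}\mathbb E\mathcal L_\mu^2=\frac d6W_\mu,$$
$$\limsup_{N\to\infty}N^{1+1/d}\inf_{\rm conv}\mathbb E\mathcal L_\mu^2\le\frac{\gamma^{\rm c}_d}2W_\mu,\qquad
\lim_{m\to\infty} N^{1+1/d}\,\mathbb E\mathcal L_\mu^2({\rm jit})=\frac16\int\sum_jw_j .$$
In particular,
$$\inf_{\rm all}\mathbb E\mathcal L_2^2\sim\frac{\gamma_d}2\Big(\frac d{2d-1}\Big)^dN^{-1-1/d}.$$

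By the AM–GM inequality, boxes already beat jittered sampling by a constant factor unless $w_1\equiv\dots\equiv w_d$. This covers both $\mathcal L_2$ and Hickernell's discrepancy.

**Theorem 2.**

(a) $\gamma_d\ge 2d\big(\int_0^1(t(1-t))^{1/d}dt\big)^d\ge 2d/e^2$. In particular, $\gamma_2\ge\pi^2/16$.

(b) $\gamma_d=2d/e^2+O(\log d)$ as $d\to\infty$.

(c) $\gamma_2^{\rm c}\le\frac2{135}\sqrt{5822/3}<0.65264$, and $\limsup_{d\to\infty}\gamma^{\rm c}_d/d\le \sqrt2/(\pi\sqrt e)$.

For $\mathbb E\mathcal L_2^2$, the limiting ratio of the best box partition to jittered sampling is therefore exactly $\theta_d=\frac12(1-\frac1{2d})^{-d}$. For arbitrary partitions it is $R_d=3\gamma_d\theta_d/d$.

| Limiting ratio to jittered sampling | $d=2$ | $d\to\infty$ |
|---|---|---|
| Constructions of [1] | $89/90$ | $1$ |
| Best boxes | $8/9$ | $\sqrt e/2\approx0.8244$ |
| Best convex cells | $<0.8702$ | $\le 3/(\sqrt2\,\pi)\approx0.6752$ |
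| Best arbitrary cells | in $[\pi^2/12,\ 0.8702)$ | $3e^{-3/2}\approx0.6694$ |

Since $\theta_d\le\theta_3=0.864$ for $d\ge3$, convex cells gain more than $12.9\%$ in every dimension.

For the star discrepancy, put $\sigma_N=N^{-1}\sqrt{m^{d-1}\log m}$.

**Theorem 3.** We have $\mathbb E\mathcal L_\infty({\rm jit})\sim\frac d{\sqrt2}\,\sigma_N$. On the other hand, for every $d\ge2$,
$$\frac1{64}\le\liminf_{N\to\infty}\frac{\inf_{\rm all}\mathbb E\mathcal L_\infty}{\sigma_N}\le\limsup_{N\to\infty}\frac{\inf_{\rm box}\mathbb E\mathcal L_\infty}{\sigma_N}\le 8 .$$

Finally, write $E_p=(\mathbb E\mathcal L_p^p)^{1/p}$ for $p<\infty$, and $E_\infty=\mathbb E\mathcal L_\infty$.

**Theorem 4.**

(a) For $1\le p<\infty$, both $\inf_{\rm all}E_p$ and $E_p({\rm jit})$ have order $N^{-1/2-1/(2d)}$.

(b) There is an explicit sequence of equivolume partitions $\Omega^*_m$ into $m^d$ boxes such that
$$\limsup_{m\to\infty}\frac{E_p(\Omega_m^*)}{E_p({\rm jit})}<1\qquad\text{for every }1\le p\le\infty.$$

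We do not find $\gamma_d$ in closed form, and we do not decide whether convex cells attain it. The minimum of $D$ over planar sets of unit area was evaluated numerically in [8] as $0.650245\ldots$. That value, which our proofs do not use, places $R_2$ between $0.8669$ and $0.8702$.

The form of Theorem 1 and its localisation argument are modelled on Zador's theorem in quantization [9]. Position-dependent anisotropic grids are also used for bracketing covers [10]. Other borrowed ideas are credited where they occur.

## 2. Two partition lemmas

**Lemma 5.** Let $a_1,\dots,a_d$ be positive continuous functions on $[0,1]^d$ with product $1$. Fix $n\in\mathbb N$ and $\varepsilon\in(0,1)$. For all large $N$, the cube can be partitioned into $O(1)$ *exceptional* boxes of volume $1/N$ and *bricks* of volume $n/N$, with the following property. Each brick is a box whose $j$th side lies between $(1\pm\varepsilon)a_j(y)(n/N)^{1/d}$, for every $j$ and every $y$ in the brick.

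*Proof.* Suppose that $k_1,\dots,k_d\to\infty$ are real and that $M\sim k_1\cdots k_d$ is an integer. We claim that the unit cube splits into $M$ boxes of equal volume whose $j$th sides are uniformly $(1+o(1))/k_j$.

This is clear in dimension one. In general, write $M$ as a sum of $\lfloor k_1\rfloor$ integers $M_s$ that differ by at most one. Then $M_s\sim k_2\cdots k_d$. Cut the cube into slabs of widths $M_s/M\sim1/k_1$ and apply induction to their cross-sections. This proves the claim.

Now fix a large integer $L$ and write $N=nL^dM+r$ with $0\le r<nL^d$. Cut off $r$ parallel slabs of width $1/N$, which are the exceptional boxes. Divide the remaining box into $L^d$ congruent boxes $Q$, with sides $(1+o(1))/L$ and centres $y_Q$. Apply the claim, rescaled to $Q$, with
$$k_j=\frac{(N/n)^{1/d}}{L\,a_j(y_Q)}.$$
Uniform continuity of the $a_j$ gives the assertion if $L$ is large enough. ∎

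**Lemma 6.** Let $E$ be a set of positive measure in a box of $\ell_1$-diameter $\ell$. For each $M\ge1$, the set $E$ splits into $M$ sets of equal volume whose $\ell_1$-diameters sum to at most $4\ell M^{1-1/d}$.

*Proof.* Put $k=\lfloor M^{1/d}\rfloor\ge M^{1/d}/2$. Divide each side of the box into $k$ equal parts, and order the $k^d$ subboxes so that consecutive ones share a face. Fill the $M$ sets one after another, using up $E$ in this order.

A set that runs through $s$ consecutive subboxes has diameter at most $s\ell/k$. The numbers $s$ sum to at most $k^d+M\le2M$. ∎

## 3. Proof of Theorem 1

Let $(X_i')$ be an independent copy of $(X_i)$. A set *separates* two points if it contains exactly one of them. By independence,
$$2V(x)=\sum_i\mathbb P\big([0,x]\text{ separates }X_i,X_i'\big).\tag{1}$$
Let $y\vee z$ denote the coordinatewise maximum. The $\mu$-measure of the set of $x$ for which $[0,x]$ separates $y$ and $z$ is
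$$\rho(y,z)=H(y)+H(z)-2H(y\vee z).$$
Since $\mathbb EZ(x)=0$, we obtain
$$\mathbb E\mathcal L_\mu^2=\frac1{2N^2}\sum_i\mathbb E\rho(X_i,X_i')=\frac12\sum_i\int_{\Omega_i}\int_{\Omega_i}\rho .\tag{2}$$

Integrate $\nabla H$ from $y$ and from $z$ to $y\vee z$. For $y,z$ in a box $Q$ this gives
$$\sum_j(\min_Qw_j)|y_j-z_j|\le\rho(y,z)\le\sum_j(\max_Qw_j)|y_j-z_j|.\tag{3}$$
The same integration shows that $\rho(y,z)>0$ whenever $y$ is in the open cube and $z\ne y$.

The formula for jittered sampling follows from (2), (3) and $\mathbb E|X_{ij}-X'_{ij}|=1/(3m)$.

### Upper bounds

Fix a pattern $A_1,\dots,A_n$ in a box with sides $b_j$, so that $\prod_j b_j=n$. Put
$$u_j=w_j+\varepsilon,\qquad u=(u_1\cdots u_d)^{1/d},\qquad a_j=b_jn^{-1/d}\,u/u_j .$$
Apply Lemma 5 and map the pattern onto each brick by a diagonal affine map. For any $y$ in the brick, this map stretches direction $j$ by at most $(1+\varepsilon)u(y)/(m\,u_j(y))$. For large $N$ we also have $w_j\le u_j(y)$ throughout the brick.

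By (3), the cells of this brick contribute at most
$$(1+\varepsilon)\,\frac{u(y)}m\sum_{i=1}^nD(A_i)$$
to $\sum_i\mathbb E\rho(X_i,X_i')$. The exceptional cells contribute $O(1)=o(N/m)$. Summing over bricks and using (2), we get
$$\limsup_N N^{1+1/d}\,\mathbb E\mathcal L_\mu^2\le\frac{1+\varepsilon}2\cdot\frac1n\sum_{i=1}^nD(A_i)\int u .$$
Let $\varepsilon\to0$ and optimise over patterns. The construction preserves convex cells and boxes, so all three upper bounds follow.

### Lower bounds

Restricting a partition to a small cube destroys the equality of volumes. The next lemma repairs this.

**Lemma 7.** Fix a box $B$. For a sequence $v\to0$, let $(A_i)$ be finite partitions of $B$ such that $|A_i|\le v$ and $\sum_i|A_i|(1-|A_i|/v)\to0$. Then
$$\liminf\ v^{-1-1/d}\sum_iJ(A_i)\ge\gamma_d|B|.$$
If all the $A_i$ are boxes, $\gamma_d$ may be replaced by $d/3$.

*Proof.* Fix $\varepsilon\in(0,1)$ and call $A_i$ *large* if $|A_i|\ge(1-\varepsilon)v$. By hypothesis, the large sets have total volume $|B|-o(1)$. The assertion for boxes now follows from $J(A)\ge\frac d3|A|^{2+1/d}$.

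In general, put $n=\lceil|B|/((1-\varepsilon)v)\rceil$ and $u=|B|/n$. Then $u\le(1-\varepsilon)v$ and $u/v\to1-\varepsilon$. The number $k$ of large sets satisfies $(|B|-o(1))/v\le k\le n$. Hence
$$(n-k)u\le\varepsilon|B|+o(1).$$

Choose a subset of volume $u$ in each large set. By Lemma 6, split the rest of $B$ into $n-k$ sets of volume $u$. The result is a dilated pattern. Since $J$ is monotone under inclusion,
$$\gamma_d\,n\,u^{1/d}\le u^{-2}\sum_iJ(A_i)+C_B(n-k)^{1-1/d}.$$
Multiplying by $u^{1-1/d}$ gives
$$\gamma_d|B|\le u^{-1-1/d}\sum_iJ(A_i)+C_B\big(\varepsilon|B|+o(1)\big)^{1-1/d}.$$
Let $v\to0$ and then $\varepsilon\to0$. ∎

Now take any sequence of equivolume partitions with $N\to\infty$. To prove the lower bound, we may assume that $\mathbb E\mathcal L_\mu^2=O(N^{-1-1/d})$. By (2), this means $\sum_i\mathbb E\rho(X_i,X_i')=O(N/m)$.

Let $Q$ be a closed cube in $(0,1)^d$ and put $A_i=\Omega_i\cap Q$. Let $Q'$ be a compact subset of the interior of $Q$. By compactness, there is $\eta>0$ with $\rho(y,z)\ge\eta$ for all $y\in Q'$ and $z\notin Q$. Therefore
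$$\sum_i|A_i|(1-N|A_i|)=\frac1N\sum_i\mathbb P(X_i\in Q,\ X_i'\notin Q)\le|Q\setminus Q'|+O\Big(\frac1{\eta m}\Big).$$
As $Q'$ is arbitrary, the left side tends to zero.

Let $T$ be the diagonal matrix with entries $\min_Qw_j$, and let $\alpha=\det T$. By (3),
$$\int_{A_i}\int_{A_i}\rho\ge\alpha^{-2}J(TA_i).$$
Lemma 7, applied to $TQ$ with $v=\alpha/N$, gives
$$\liminf_N N^{1+1/d}\sum_i\int_{A_i}\int_{A_i}\rho\ \ge\ \gamma_d\,\alpha^{1/d}|Q| .$$

Sum this over the interior cubes $Q$ of a fixed grid, and use (2) and $\rho\ge0$. As the grid is refined, $\sum_Q\alpha^{1/d}|Q|\to W_\mu$. This proves the lower bound $\gamma_dW_\mu/2$. If the cells are boxes, so are the sets $TA_i$, and we get $dW_\mu/6$. ∎

## 4. Proof of Theorem 2

Put $\psi(t)=t(1-t)$. If $Y,Y'$ are independent with distribution function $F$, then
$$\mathbb E|Y-Y'|=2\int\psi(F(t))\,dt.\tag{4}$$

### (a) A bound for a single cell

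We use the Knothe–Rosenblatt transform. Let $X$ be uniform on a bounded set $A$ of volume $1$; in this section subscripts on $X$ denote coordinates. Let $f_j$ and $F_j$ be the conditional density and distribution function of $X_j$ given $X_1,\dots,X_{j-1}$.

The variables $U_j=F_j(X_j)$ are independent and uniform on $[0,1]$, and $\prod_jf_j(X_j)=1$ almost surely. By (4) and concavity of $\psi$,
$$\mathbb E|X_j-X_j'|\ge2\,\mathbb E\int\psi(F_j(t))\,dt\ge2\,\mathbb E\frac{\psi(U_j)}{f_j(X_j)} .$$
Sum over $j$, apply AM–GM inside the expectation, and then apply Jensen's inequality:
$$D(A)\ge2d\,\mathbb E\prod_j\psi(U_j)^{1/d}=2d\Big(\int_0^1\psi^{1/d}\Big)^d\ge2d\exp\int_0^1\log\psi=\frac{2d}{e^2}.$$
For $d=2$, use $\int_0^1\sqrt\psi=\pi/8$. ∎

### (b) Cells with logistic profile

Let $\zeta,\zeta',\zeta_1,\dots,\zeta_d$ be independent with distribution function $F(t)=1/(1+e^{-t})$. Their density is $\psi(F)=e^{-\varphi}$, where $\varphi(t)=2\log(2\cosh(t/2))$.

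We have $\mathbb E|t-\zeta|=\varphi(t)$, because both sides have derivative $2F-1$ and equal $t+o(1)$ at $+\infty$. By (4), $\mathbb E\varphi(\zeta)=\mathbb E|\zeta-\zeta'|=2$. For bounded independent $Y,Y'$ with distribution function $G$, it follows that
$$2\,\mathbb E\varphi(Y)-\mathbb E|Y-Y'|-2=2\int(G-F)^2\ge0 .$$

Consider the convex body $K=\{y:\sum_j\varphi(y_j)\le2d\}$. Applying the last inequality in each coordinate gives
$$D(A)\le2d\quad\text{for every }A\subset K\text{ of positive volume}.\tag{5}$$

Put $S=\sum_j\varphi(\zeta_j)$. By the Berry–Esseen theorem, there is an absolute constant $C$ such that $\mathbb P(2d-C<S\le2d)\ge d^{-1/2}$ for large $d$. Hence
$$|K|=\mathbb E\big[e^S1_{S\le2d}\big]\ge e^{2d-C}d^{-1/2}.$$

Rogers [11] proved that, for $d\ge3$, translates of any convex body cover $\mathbb R^d$ with density at most $d\log d+d\log\log d+5d$. So for large $d$, a sufficiently large cube $B$ splits into $M\le d^2|B|/|K|$ pieces, each contained in a translate of $K$.

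Put $v=|B|/(d^2M)$, so that $v\ge|K|/d^4$. Cut as many sets of volume $v$ as possible from each piece. These sets satisfy (5). The remainder has volume $M'v$ for an integer $M'<M$, and we split it by Lemma 6. Averaging over all $d^2M$ cells gives
$$\gamma_dv^{1/d}\le2d+\frac{4d|B|^{1/d}M^{1-1/d}}{d^2M}\le2d+4v^{1/d}.$$
Thus $\gamma_d\le2d(d^4/|K|)^{1/d}+4\le2d/e^2+O(\log d)$. Together with (a), this proves (b). ∎

### (c) Convex cells

A lattice tiling need not fit into a box. The next lemma makes it fit while keeping the cells convex and their volumes exactly equal.

**Lemma 8.** Let $K$ be the Voronoi cell of a lattice $\Lambda$ of covolume $1$, with respect to any inner-product norm $\|\cdot\|$. Then $\gamma_d^{\rm c}\le D(K)$.

*Proof.* Let $B=[0,\ell]^d$ and $n=\ell^d$, where the integer $\ell$ tends to infinity. Put $G=\int_K\|y\|^2dy$.

*Step 1: a comparison partition.* Take all tiles $z+K$, $z\in\Lambda$, contained in $[1,\ell-1]^d$. The remainder $R$ has integer volume $O(\ell^{d-1})$ and lies within bounded distance of $\partial B$. It contains every unit grid cube $Q\subset B$ that touches $\partial B$.

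We split $R$ into unit-volume sets of bounded diameter by a spanning-tree argument, as in [12]. Assign each point of $R$ to a nearest boundary cube $Q$. This gives sets $R_Q\supset Q$ of bounded diameter. The graph of touching boundary cubes is connected, since $d\ge2$. Choose a rooted spanning tree and work from the leaves to the root.

At a vertex $Q$, add to $R_Q$ the sets received from its children. Pass to the parent a subset of $R_Q$ whose volume is the fractional part of the total volume. Cut the rest into sets of volume $1$. Nothing remains at the root, since $|R|$ is an integer. No point is passed twice, so the diameters are bounded.

Choose distinct sites $z_1,\dots,z_n$: the centres of the tiles, and one point in each of the other sets. The sum over all cells of $\int\|y-z_i\|^2dy$ is at most $nG+O(\ell^{d-1})$.

*Step 2: a convex partition.* We use the following theorem of Aurenhammer, Hoffmann and Aronov [13]. Given distinct sites and prescribed cell volumes, the cost $\sum_i\int_{C_i}\|y-z_i\|^2dy$ is minimised, among partitions of a cube with those volumes, by a power diagram. In particular, the minimising cells are convex. (The norm $\|y\|^2=y^{\mathsf T}Ay$ reduces to the standard one on replacing $z_i$ by $Az_i$.)

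Let $(C_i)$ be such a partition of $B$ with all volumes $1$, and put $z(y)=z_i$ on $C_i$. By Step 1,
$$\int_B\|y-z(y)\|^2dy\le nG+O(\ell^{d-1}).\tag{6}$$

*Step 3: stability.* Let $\lambda(y)$ be the lattice point nearest to $y$. Let $g(y)$ be the gap between the two smallest squared distances from $y$ to lattice points. The function $g$ is periodic and positive almost everywhere. Put
$$e(y)=\|y-z(y)\|^2-\|y-\lambda(y)\|^2 .$$

All sites outside $\Lambda$ are near $\partial B$. So there is a constant $C$ such that, on $U=[C,\ell-C]^d$, we have $e\ge0$, and $e\ge\min(1,g)$ wherever $z(y)\ne\lambda(y)$. Since $\int_U\|y-\lambda(y)\|^2dy=nG+O(\ell^{d-1})$, inequality (6) gives $\int_Ue=O(\ell^{d-1})$.

Let $E=\{y\in B:z(y)\ne\lambda(y)\}$. For every $\eta\in(0,1)$,
$$|E|\le n\,|K\cap\{g<\eta\}|+O(\ell^{d-1}/\eta).$$
Hence $|E|=o(n)$.

Finally, $C_i\setminus E\subset z_i+K$. The pairs in $\bigcup_iC_i\times C_i$ with a member in $E$ have measure at most $2|E|$. By (6), $\sum_i\int_{C_i}\int_{C_i}\|y-y'\|_1^2=O(n)$. The Cauchy–Schwarz inequality now gives
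$$\sum_iD(C_i)\le nD(K)+O\big(\sqrt{n|E|}\big)=nD(K)+o(n).\qquad∎$$

For $d=2$, take the hexagon with vertices $(\pm1,\pm\frac12)$ and $(0,\pm1)$. It has area $3$. Its marginal densities on $[-1,1]$ are $(2-|t|)/3$ and $\frac23\min(1,2-2|t|)$. By (4), its mean coordinate distances are $82/135$ and $71/135$.

Stretch the axes by factors $s,t$ with $st=1/3$. The result has area $1$ and is a linear image of a regular hexagon, so Lemma 8 applies. Minimising $(82s+71t)/135$ gives the bound on $\gamma_2^{\rm c}$.

For large $d$ we use Poltyrev's theorem, proved in [14]: there are lattices of covolume $1$ whose Euclidean Voronoi cells satisfy $\int_K\|y\|_2^2\,dy\sim d/(2\pi e)$. For independent uniform $X,X'\in K$, this gives
$$\mathbb E\|X-X'\|_2\le(1+o(1))\sqrt{d/(\pi e)}.$$
A uniformly random unit vector has expected $\ell_1$-norm $(1+o(1))\sqrt{2d/\pi}$. Averaging over rotations, some rotated copy of $K$ has $D\le(1+o(1))\,d\sqrt2/(\pi\sqrt e)$. Lemma 8 completes the proof. ∎

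## 5. Proof of Theorem 3

We use two standard facts.

**(B)** Consider $O(N^d)$ sums of independent centred indicators, each sum having variance at most $v$, where $v\ge\log N$. With probability $1-O(1/N)$, all of them have modulus at most $C_d\sqrt{v\log m}$. This is Bernstein's inequality with a union bound.

**(M)** A sum of $n$ independent uniform signs exceeds $t\sqrt n$ with probability $\exp(-(1+o(1))t^2/2)$, if $t\to\infty$ and $t=o(n^{1/6})$.

### 5.1 A general upper bound

Consider a sequence of equivolume partitions in which all but $O(1)$ exceptional cells are boxes of diameter $O(1/m)$. Let $\mathcal C_j(x)$ be the set of nonexceptional cells whose interior meets $\{y_j=x_j\}$ and which are contained in $\{y_k\le x_k\text{ for all }k\ne j\}$. Put $n_j(x)=\#\mathcal C_j(x)$.

**Lemma 9.** For such a sequence,
$$\limsup_N\frac{\mathbb E\mathcal L_\infty}{\sigma_N}\le\limsup_N\ \sup_x\sum_{j=1}^d\sqrt{\frac{n_j(x)}{2m^{d-1}}}.$$

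*Proof.* By monotonicity, restricting $x$ to the grid of mesh $1/N$ changes $\sup|Z|$ by at most $d$.

Fix an integer $L$. Obtain $\tilde x$ from $x$ by rounding all coordinates down to multiples of $1/(Lm)$. Obtain $x^{(j)}$ from $\tilde x$ by rounding all coordinates except the $j$th down to multiples of $1/L$. Let $S_j(x^{(j)})$ be the sum of the centred indicators of the events $X_{ij}\le\tilde x_j$, over the cells in $\mathcal C_j(x^{(j)})$. These $d$ families of cells are disjoint. Write
$$Z(x)=\sum_jS_j(x^{(j)})+\big[Z(x)-Z(\tilde x)\big]+\Big[Z(\tilde x)-\sum_jS_j(x^{(j)})\Big].$$

Both brackets are sums of independent centred indicators. The first has variance at most $N\,|[0,x]\setminus[0,\tilde x]|\le d\,m^{d-1}/L$.

A nonexceptional cell that contributes to the second bracket lies, for some $j\ne k$, in the set
$$\{y:\ |y_j-\tilde x_j|\le C/m,\ \ |y_k-\tilde x_k|\le1/L+C/m\}.$$
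Comparing volumes, there are at most $C'm^{d-1}/L$ contributing cells for large $N$, with $C'$ independent of $L$. By (B), with probability tending to $1$, both brackets are at most $C''N\sigma_N/\sqrt L$ in modulus at all grid points. Here too the constant is independent of $L$.

There are only $O_L(m)$ possible points $x^{(j)}$. By Hoeffding's inequality, each bound
$$|S_j(x^{(j)})|\le\sqrt{\tfrac12(1+1/L)\,n_j(x^{(j)})\log m}$$
fails with probability at most $2m^{-1-1/L}$. So all of them hold with probability tending to $1$. Since $n_j(x^{(j)})\le n_j(\tilde x)$, with probability tending to $1$ we have
$$\frac{\mathcal L_\infty}{\sigma_N}\le\sqrt{1+1/L}\ \sup_x\sum_j\sqrt{\frac{n_j(x)}{2m^{d-1}}}+\frac{2C''}{\sqrt L}+o(1).$$

Finally, $V(x)=O(m^{d-1})$ uniformly. By (B), $\mathcal L_\infty=O(\sigma_N)$ outside an event of probability $O(1/N)$, and always $\mathcal L_\infty\le1$. So the failure events contribute $o(\sigma_N)$ to the expectation. Let $N\to\infty$ and then $L\to\infty$. ∎

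### 5.2 Jittered sampling

Here $n_j\le m^{d-1}$, so Lemma 9 gives the upper bound $d/\sqrt2$.

The lower bound sharpens Doerr's selection argument [6]. Put $r=\lfloor(1-\varepsilon)m\rfloor$. For $r\le k<m$, let
$$A_{j,k}=\{y:\ k<my_j\le k+\tfrac12,\ \ my_l\le r\text{ for }l\ne j\}.$$
The variables $Z(A_{j,k})$ are independent centred $\operatorname{Bin}(r^{d-1},\frac12)$ variables. For each $j$, choose $k_j$ to maximise $Z(A_{j,k})$, and put $x_j=(k_j+\frac12)/m$.

Then $Z(x)$ is the sum of $\sum_jZ(A_{j,k_j})$ and the contribution of the cubes lying beyond $r/m$ in at least two coordinates. The points in those cubes are independent of $x$, so their contribution has mean zero.

By (M), each maximum exceeds $(1-\varepsilon)\sqrt{\frac12r^{d-1}\log m}$ with probability tending to $1$. Its negative part has mean $O(m^{(d-1)/2})$. Hence
$$N\,\mathbb E\mathcal L_\infty\ge\mathbb EZ(x)\ge(1-\varepsilon-o(1))\,d\sqrt{\tfrac12r^{d-1}\log m}.$$
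Letting $\varepsilon\to0$ gives the constant $d/\sqrt2$.

### 5.3 Removing the factor $d$

Apply Lemma 5 with $n=1$. For each brick in $\mathcal C_j(x)$, the product of its $j$th side and its cross-sectional area is $1/N$. The cross-sections lie in the face $F_j(x)=\{y\in[0,x]:y_j=x_j\}$ and do not overlap. Therefore
$$n_j(x)\le(1+\varepsilon)\,m^{d-1}\int_{F_j(x)}a_j .$$

For $d\le3$, take $a_j=1$. Then Lemma 9 gives a constant below $8$.

For $d\ge4$, take
$$a_j(y)=g(y_j)\prod_{k\ne j}g(y_k)^{-1/(d-1)},\qquad g(t)=(1+\varepsilon-t)^2 .$$
The product of the $a_j$ is $1$. Put $\beta=(d-1)/(d-3)$. Since $g^{-1/(d-1)}$ is increasing,
$$\int_0^tg^{-1/(d-1)}\le t\int_0^1(1-s)^{-2/(d-1)}ds=\beta t .$$
Consequently,
$$\sum_j\sqrt{\frac{n_j(x)}{2m^{d-1}}}\le\sqrt{\frac{1+\varepsilon}2}\;\beta^{(d-1)/2}\sum_j(1+\varepsilon-x_j)\prod_{k\ne j}\sqrt{x_k}.$$

The last sum is at most $2+d\varepsilon$. Indeed, $1-x_j\le2(1-\sqrt{x_j})$, and $\sum_j(1-\sqrt{x_j})\prod_{k\ne j}\sqrt{x_k}$ is the probability of exactly one failure in $d$ independent trials.

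The factor $\beta^{(d-1)/2}$ decreases in $d$, so it is at most $3^{3/2}$. Lemma 9 and $\varepsilon\to0$ give the bound $\sqrt2\cdot3^{3/2}<8$.

### 5.4 The lower bound for all partitions

Take any equivolume partition and put $c=2^{-8}$. Let $I$ be uniform on $\{1,\dots,N\}$ and independent of the samples. The vector $Y=m(X_I-X_I')$ has density at most $1$.

*Step 1: there are $j$ and $t\in[c,4dc]$ with $\mathbb P(|Y_j|>t)>c/t$.*

Suppose not. Then the event $E=\{\max_j|Y_j|\le4dc\}$ has probability at least $3/4$, and
$$\mathbb E\big[|Y_j|^{1/2}1_E\big]\le\int_0^{4dc}\frac{\min(1,c/t)}{2\sqrt t}\,dt\le2\sqrt c .$$
By Markov's inequality, $Y$ lies in $\{y:\sum_j|y_j|^{1/2}\le4d\sqrt c\}$ with probability at least $1/4$. But this set has volume
$$\frac{4^d(4d\sqrt c)^{2d}}{(2d)!}\le(16e^2c)^d\le(e^2/16)^2<\frac14 ,$$
a contradiction.

*Step 2: many hyperplanes separate many new pairs.*

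Fix such $j$ and $t$, and put $h=t/m$. Let $l_i<r_i$ be the numbers $X_{ij},X'_{ij}$ in increasing order. For $1\le k\le\lceil1/h\rceil$, put
$$\nu_k=\#\{i:(k-1)h<l_i\le kh<r_i\}.$$
Every $i$ with $r_i-l_i>h$ is counted once, so $\sum_k\mathbb E\nu_k\ge Nc/t=c\,m^{d-1}/h$. Also $\mathbb E\nu_k\le2Nh\le8dc\,m^{d-1}$.

Call $k$ *good* if $\mathbb E\nu_k\ge c\,m^{d-1}/2$. For large $N$, the number of good indices is at least
$$\frac{1/h-\frac12\lceil1/h\rceil}{8d}\ge c_d\,m,$$
where $c_d>0$ depends only on $d$. By Chernoff's bound, with probability tending to $1$ all good indices satisfy $\nu_k\ge c\,m^{d-1}/4$.

*Step 3: symmetrisation.*

Condition on pairs $(l_i,r_i)$ with this property. Put $\epsilon_i=1$ if $X_{ij}=l_i$, and $\epsilon_i=-1$ otherwise. These are independent uniform signs. Let $Z'$ be the discrepancy of the second sample. On the anchored box $\{y_j\le kh\}$, the difference $Z-Z'$ equals
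$$T_k=\sum_{i:\ l_i\le kh<r_i}\epsilon_i .$$

Reveal the signs in increasing order of $l_i$. Then $T_k$ is a known quantity plus a sum of $\nu_k$ new signs. Put $\lambda=\sqrt{(c/4)\,m^{d-1}\log m}=N\sigma_N/32$. For good $k$ we have $\lambda\le\sqrt{\nu_k\log m}$. By symmetry and (M), the conditional probability of $|T_k|\ge\lambda$ is at least $m^{-1/2-o(1)}$. Therefore
$$\mathbb P\big(|T_k|<\lambda\text{ for all good }k\big)\le\big(1-m^{-1/2-o(1)}\big)^{c_dm}\to0 .$$
All estimates are uniform in the partition. Hence $2N\,\mathbb E\mathcal L_\infty\ge(1-o(1))\lambda$, which gives the constant $1/64$. ∎

## 6. Proof of Theorem 4

Let $\kappa_p$ be the $p$th absolute moment of a standard Gaussian. For $1\le p<\infty$ and $\varepsilon>0$, uniformly over partitions and $x$,
$$\big|\mathbb E|Z(x)|^p-\kappa_pV(x)^{p/2}\big|\le\varepsilon V(x)^{p/2}+C_{p,\varepsilon}.\tag{7}$$
Indeed, $Z(x)$ is a sum of independent centred indicators. Lindeberg's theorem applies whenever $V(x)\to\infty$. Bernstein's inequality supplies uniform integrability, and also bounded moments when $V(x)$ is bounded.

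### (a) The order is optimal

For jittered sampling, and for the partitions of Lemma 5 with $a_j=n=1$, we have $V=O(m^{d-1})$. So (7) gives the upper bounds.

For the lower bound, take any equivolume partition. Suppose that $\lambda>0$ satisfies $|\{V>\lambda\}|<2^{-d-1}$. We show that $\lambda\ge c_dm^{d-1}$ for some $c_d>0$.

Let $T_j$ be the set of $t\in[0,\frac12]$ for which there is an $x$ with
$$V(x)\le\lambda,\qquad x_j=t,\qquad x_l\ge\tfrac12\ \text{ for }l\ne j .$$
Since $V$ is continuous, $T_j$ is compact. By Fubini's theorem, $|T_j|\ge\frac14$. So $T=\prod_jT_j$ has volume at least $4^{-d}$.

Put $k=\lceil32m\rceil$. In each $T_j$, choose $k$ points that cut it into pieces of measure at most $1/k$, and take a corresponding box $[0,x]$ for each point. These $dk$ boxes cut $T$ into parts of volume at most $k^{-d}$. Points in different parts are separated by one of the boxes.

For each $i$, the probability that $X_i$ and $X_i'$ lie in the same part is at most $Nk^{-d}$. By (1) and the Cauchy–Schwarz inequality,
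$$2dk\lambda\ge\sum_i\Big[\big(N|\Omega_i\cap T|\big)^2-Nk^{-d}\Big]\ge N\big(16^{-d}-32^{-d}\big).$$
This proves the claim.

Thus $V>\frac12c_dm^{d-1}$ on a set of measure at least $2^{-d-1}$. Now (7) gives the lower bound. ∎

### (b) One partition for all $p$

Put $\delta=1/40$ and $s=\lceil(1-\delta)m\rceil/m$. Start with the jittered partition. In the slab $\{y_1\ge s\}$, merge the cubes in consecutive pairs in direction $2$, leaving the last row alone if $m$ is odd. Bisect each merged box perpendicular to direction $1$. The new cells have sides $(\frac1{2m},\frac2m,\frac1m,\dots,\frac1m)$. This defines $\Omega_m^*$.

**The case $p=\infty$.** Up to $o(1)$, the vector $(n_j(x)/m^{d-1})_j$ is bounded coordinatewise by
$$(1,1-\delta,\dots,1-\delta)\ \text{ if }x_1\le s,\qquad(\tfrac12,1+\delta,1,\dots,1)\ \text{ if }x_1>s .$$
In both cases the square roots of the entries sum to less than $d$. Lemma 9 and Section 5.2 give the assertion.

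**The case $p<\infty$.** Put
$$r=p/2,\qquad \pi_j=\prod_{k\ne j}x_k,\qquad P=\prod_{k\ge3}x_k,\qquad \tau(t)=\psi(t-\lfloor t\rfloor).$$
Up to $O(m^{d-2})$, only the cells in the families $\mathcal C_j(x)$ contribute to $V(x)$. For jittered sampling, counting these cells gives
$$m^{1-d}V(x)=\sum_j\tau(mx_j)\pi_j+O(1/m).$$

For $\Omega_m^*$ the variance is unchanged when $x_1\le s$. When $x_1>s$, the first face cuts half as many cells. The second face cuts at most $2\delta Pm^{d-1}$ cells in the slab, each contributing at most $1/4$. Hence
$$m^{1-d}V(x)\le\tfrac12\tau(2mx_1)\pi_1+\tfrac12\delta P+\sum_{j\ge2}\tau(mx_j)\pi_j+O(1/m).$$

Let $\tau_1,\dots,\tau_d$ be independent copies of $\psi(U)$, with $U$ uniform on $[0,1]$. Put
$$S=\sum_j\tau_j\pi_j,\qquad\xi=\tau_1x_2,\qquad h=\tfrac12P(\xi-\delta).$$
By (7) and periodic averaging, $(Nm^{-(d-1)/2})^p\,\mathbb E\mathcal L_p^p({\rm jit})$ converges to $\kappa_p\int\mathbb ES^r\,dx$. For $\Omega_m^*$, the upper limit is at most the same expression with $S$ replaced by $S-h$ on $\{x_1>1-\delta\}$.

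Fix positive values of all variables except $\tau_1$ and $x_2$. Let $\mathbb E$ now average over $\tau_1$ and a uniform $x_2$. It suffices to prove that $\mathbb E(S-h)^r<\mathbb ES^r$. Note that
$$\mathbb E\xi=\tfrac1{12},\qquad\mathbb E(4\xi)^{-1/2}=\pi .$$

Suppose first that $r\ge1$. Convexity gives $S^r-(S-h)^r\ge rh(S-h)^{r-1}$. Both $h$ and $S-h$ are nondecreasing in the independent variables $\tau_1$ and $x_2$, and $S-h>0$. Harris's correlation inequality and $\delta<1/12$ give
$$\mathbb E\big[h(S-h)^{r-1}\big]\ge\mathbb Eh\cdot\mathbb E(S-h)^{r-1}>0 .$$

Now suppose that $\frac12\le r<1$. Concavity gives $S^r-(S-h)^r\ge rhS^{r-1}$. Let $S_*$ be the value of $S$ at $\tau_1=\frac14$, $x_2=1$. Comparing term by term, $4\xi S_*\le S\le S_*$. Since $4\xi\le1$, it follows that
$$S_*^{r-1}\le S^{r-1}\le(4\xi)^{-1/2}S_*^{r-1}.$$
Therefore
$$\mathbb E\big[hS^{r-1}\big]\ge\tfrac12PS_*^{r-1}\Big(\frac1{12}-\frac\pi{40}\Big)>0 .\qquad∎$$
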